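\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\N{\mathcal{N}}
\def\e{\varepsilon}
\def\ii{\mathrm{i}}
\def\HS{\mathrm{HS}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title{The Smoluchowski--Kramers approximation with multiplicative noise: optimal conditions and exact rates in any spatial dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the damped stochastic wave equation with Lipschitz multiplicative noise converges to the stochastic heat equation in $L^p(\Omega;C([0,T];L^2(D)))$ as the mass vanishes, on every bounded Lipschitz domain in every dimension. The only hypothesis on the noise is one integral test. The test is necessary and sufficient for spatially homogeneous noise with nonnegative correlation, where it is Dalang's condition, for arbitrary diagonal noise on a rectangle, and for diagonal noise with decreasing eigenvalues. We also prove rates of convergence with the supremum in time inside the expectation, and matching lower bounds.
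\end{abstract}

\section{Introduction}

Let $D\subset\R^d$ be bounded and open. A damped elastic medium of mass density $\mu$, driven by a cylindrical Wiener process $w$ on $L^2(D)$, is modelled by
\begin{equation}\label{wave}
\begin{cases}
\mu\,\partial_t^2u^\mu+\partial_tu^\mu=\Delta u^\mu+b(t,x,u^\mu)+g(t,x,u^\mu)\,Q\,\partial_tw,\\
u^\mu|_{\partial D}=0,\qquad u^\mu(0)=u_0,\qquad \partial_tu^\mu(0)=v_0.
\end{cases}
\end{equation}
Dropping the inertial term leaves
\begin{equation}\label{heat}
\partial_tu=\Delta u+b(t,x,u)+g(t,x,u)\,Q\,\partial_tw,\qquad u|_{\partial D}=0,\qquad u(0)=u_0.
\end{equation}
The convergence of $u^\mu$ to $u$ is the Smoluchowski--Kramers approximation; see \cite{F} for the finite dimensional theory.

Cerrai and Freidlin proved convergence in probability for additive noise \cite{CF1}, and for multiplicative noise when $d=1$ \cite{CF2}. Salins \cite{S} treated multiplicative noise in all dimensions and obtained
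\begin{equation}\label{SK}
\lim_{\mu\to0}\E\sup_{t\le T}|u^\mu(t)-u(t)|_{L^2(D)}^p=0 .
\end{equation}
We refer to the January 2018 version of that paper. Its hypotheses come from the parabolic theory of \cite{C}. The Dirichlet eigenfunctions $e_k$ are uniformly bounded, $Qe_k=\lambda_ke_k$, and, if $d\ge2$,
\begin{equation}\label{lq}
\sum_k\lambda_k^q<\infty\quad\text{for some }2<q<\tfrac{2d}{d-2}.
\end{equation}
Later work allows H\"older coefficients \cite{Han} or state-dependent friction \cite{CX}. For additive noise, rates for $\sup_t\E|u^\mu(t)-u(t)|^p_{L^2(D)}$ were obtained by Br\'ehier and Lei \cite{BL} and, for irregular drifts, by Butkovsky, Gasteratos and Salins \cite{BGS}. In all of these results the noise is smoother, by a positive power, than what function-valued solutions require.

We remove that margin. We prove \eqref{SK} on every bounded Lipschitz domain, for every bounded operator $Q$ such that
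\begin{equation}\label{test}
\int_0^1\sup_{x}\|1_{B(x,r)}Q\|_{\mathcal L(L^2(D))}^2\,\frac{dr}{r^{d-1}}<\infty .
\end{equation}
No bound on eigenfunctions is used, and $Q$ need not commute with $\Delta$. For three classes of noise, \eqref{test} is necessary even for \eqref{heat} to have function-valued solutions. One class consists of all diagonal noises on a rectangle, the model case of \cite{S}. Another consists of the homogeneous noises, for which \eqref{test} is Dalang's condition \cite{Da}.

We also find the order of the error. Under \eqref{lq}, for regular enough $u_0$, it is $O(\mu^{\frac12-\frac{d(q-2)}{4q}})$. For space-time white noise it is exactly $\mu^{1/4}$, and for smooth noise it is exactly $\sqrt{\mu\log(1/\mu)}$.

The main difficulty is the supremum in time. The factorization method of \cite{S} needs a power to spare, and without one even an Ornstein--Uhlenbeck process in a Hilbert space can have unbounded paths \cite{I}. As in \cite{S}, we separate the overdamped modes from the oscillating ones. We then cut time into relaxation windows and show that the martingale fluctuation in the $i$th window decays like a power of $i$. One reason for the decay is that the solution cannot concentrate at spatial scales above $\sqrt\mu$. Below that scale we use dispersion, in the form of a theorem of Harris \cite{H} on conical Fourier averages of fractal measures.

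Section \ref{S2} fixes the assumptions and notation, Section \ref{S3} treats the heat semigroup, and Section \ref{S4} states the results. Sections \ref{S5} and \ref{S6} contain the estimates on the wave propagator and the stochastic convolutions. Well-posedness, convergence and optimality are proved in Sections \ref{S7}, \ref{S8} and \ref{S9}.

\section{Assumptions and notations}\label{S2}

Let $H=L^2(D)$, with functions extended by zero to $\R^d$. Let $A$ be the Dirichlet Laplacian, with $Ae_k=-\alpha_ke_k$, $0<\alpha_1\le\alpha_2\le\cdots$ and $\alpha_k\asymp k^{2/d}$. Put $|f|^2_{H^\theta}=\sum_k\alpha_k^\theta\langle f,e_k\rangle^2$. The semigroup $S(t)=e^{tA}$ has a kernel $0\le p^D_t(x,y)\le p_t(x-y)$, where $p_t$ is the heat kernel of $\R^d$. In particular each $e_k$ is bounded.

We write $\|\cdot\|$ and $\|\cdot\|_\HS$ for the operator and Hilbert--Schmidt norms, and $Q^\star$ for the adjoint. A function $\varphi$ also denotes multiplication by $\varphi$. Operator bounds are proved for bounded $\varphi$ and extended by density. The horizon $T$ is fixed, $X^*=\sup_{t\le T}|X(t)|$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$ or $L^p(\Omega;H)$. Integrands are progressively measurable. We take $\mu\le1$, and the constants $c,C>0$ do not depend on $\mu$.

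\begin{assumption}\label{Abg}
The functions $b,g:[0,\infty)\times D\times\R\to\R$ are measurable and Lipschitz in the last variable, uniformly in $(t,x)$. The functions $b(t,x,0)$ and $g(t,x,0)$ are bounded.
\end{assumption}

Let $\D_t$ be the grid of dyadic cubes of $\R^d$ with side in $(\sqrt t/2,\sqrt t]$. Let $M_t$ be the operator of averaging over these cubes, and let $M_0=I$. Define
\[
\kappa(t)=\sup_{B\in\D_t}\frac{\|1_BQ\|^2}{|B|}=\sup_{|h|_H\le1}\big|M_t(Qh)^2\big|_{L^\infty},\qquad
\rho(t)=\int_0^t\kappa(s)\,ds,\qquad \bar\kappa(t)=\frac{\rho(t)}t .
\]
The function $\kappa$ is nonincreasing. Also $\kappa(t/4)\le2^d\kappa(t)$, $\kappa(t)\le Ct^{-d/2}$ and $\kappa\le\bar\kappa$.

\begin{assumption}\label{AQ}
$Q$ is a nonzero bounded operator on $H$ and $\rho(1)<\infty$. The last condition is equivalent to \eqref{test}.
\end{assumption}

\begin{assumption}\label{AD}
Either $D$ has a Lipschitz boundary, or $\rho(t)=O(t^\theta)$ as $t\to0$ for some $\theta>0$.
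\end{assumption}

\begin{remark}\label{Rlq}
Suppose $Qf_j=\lambda_jf_j$ in an orthonormal basis, with $\lambda_j\ge0$ and $\sup_x\sum_j\lambda_j^qf_j(x)^2<\infty$ for some $q\ge2$. Splitting the eigenvalues at a level $l$ gives $\|1_BQ\|\le C|B|^{1/2}l^{1-q/2}+l$. With $l=|B|^{1/q}$ we get
\[
\kappa(t)\le Ct^{\theta-1},\qquad \theta=1-\tfrac{d(q-2)}{2q}.
\]
If $d=1$, the same bound holds with $\theta=1/2$ for every bounded $Q$. Thus the hypotheses of \cite{S} imply Assumptions \ref{AQ} and \ref{AD}. So do the versions of \eqref{lq} weighted by $|f_j|^2_{L^\infty}$, for which see \cite{AGV}.
\end{remark}

We test optimality on three classes of nonzero bounded operators, each with an explicit condition.
\begin{itemize}
\item[(A)] $D$ is a rectangle and $Q$ is diagonal in the basis of products of sines. The eigenvalue at the frequency $\xi_j\in\R^d$ is $\lambda_j$. The condition is
\[
\sum_{n\ge0}4^{-n}\Sigma(2^n)<\infty,\qquad\text{where }\ \Sigma(r)=\sup_{\xi\in\R^d}\sum_{|\xi_j-\xi|\le r}\lambda_j^2 .
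\]
A supremum over frequency shifts of this kind appears in \cite{P}.
\item[(B)] $Qe_k=\lambda_ke_k$ with $\lambda_1\ge\lambda_2\ge\cdots\ge0$. The condition is $\sum_k\lambda_k^2/\alpha_k<\infty$.
\item[(C)] $|Q^\star f|_H^2=\iint f(x)f(x+z)\,dx\,\Lambda(dz)$, where $\Lambda$ is a nonnegative, nonnegative definite tempered measure. The condition is Dalang's, $\int(1+|\xi|^2)^{-1}\hat\Lambda(d\xi)<\infty$. Equivalently $\int_0^1\!\int p_t\,d\Lambda\,dt<\infty$, or $\int_0^1t^{-d/2}\Lambda(|z|\le\sqrt t)\,dt<\infty$.
\end{itemize}

We measure spatial concentration by norms of Wiener amalgam type. Fix
\[
\sigma=\frac1{2d+4},\qquad a=\frac1{1-\sigma},\qquad \gamma=\frac{d\sigma}2<\frac14 .
\]
For $t>0$ and $\mu\ge0$ put
\begin{equation}\label{norm}
|f|_{t,\mu}^2=\sum_{B\in\D_t}|B|^\sigma\,|M_\mu f^2|_{L^a(B)},\qquad
[\varphi]_{\mu,p}=\sup_{0<t\le T}\big\|\,|\varphi(t)|_{t,\mu}\big\|_p .
\end{equation}
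For an operator $\Psi$, let $|\Psi|_{t,\mu}$ be the norm of the function $(\sum_j(\Psi e_j)^2)^{1/2}$.

\begin{lemma}\label{Lnorm}
\begin{enumerate}
\item[(i)] $|f|_{t,\mu}$ is nonincreasing in $\mu$ and equals $|f|_H$ for $\mu\ge t$. For $s\le t$,
\[|f|_{s,\mu}^2\le|f|_{t,\mu}^2\le C(t/s)^\gamma|f|_{s,\mu}^2 .\]
\item[(ii)] $|f|_{t,0}^2\le C(|f|_H^2+t|f|_{H^1}^2)$.
\item[(iii)] If $M_\mu f^2\le M_\mu(\varpi*\varphi^2)$ for a probability density $\varpi$, then $|f|_{t,\mu}\le2^d|\varphi|_{t,\mu}$. This also holds with $a$ replaced by $\infty$.
\item[(iv)] If $G\ge0$ is constant on the cubes of $\D_\mu$, then $\int f^2G\le|G|_{L^\infty}^{1-\sigma}|M_tG|_{L^\infty}^\sigma|f|_{t,\mu}^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The monotonicity statements in (i) follow from Jensen's inequality. The last bound follows by estimating the $L^a$ norm on a cube of $\D_t$ by the sum of the norms on its subcubes in $\D_s$. Part (ii) is the Sobolev inequality on each cube, since $\sigma<2/d$.

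For (iii), the sum in \eqref{norm} is monotone and sublinear in $f^2$. Translating $f^2$ multiplies it by at most $4^d$, because a translated cube of either grid meets at most $2^d$ cubes of that grid. For (iv), replace $f^2$ by $M_\mu f^2$ and apply H\"older's inequality on each $B\in\D_t$.
\end{proof}

Up to a scalar, each norm $|\cdot|_{s,\mu}$ is that of a sublattice of the $2$-convex UMD lattice $\ell^2(L^{2a}(L^2))$. The Burkholder--Davis--Gundy (BDG) inequality in UMD function spaces \cite{NVW} therefore gives, for $p\ge2$,
\begin{equation}\label{BDG}
\Big\|\,\Big|\int_0^t\Psi\,dw\Big|_{s,\mu}\Big\|_p^2\le C(p,d)\int_0^t\big\|\,|\Psi(r)|_{s,\mu}\big\|_p^2\,dr .
\end{equation}

For $\mu>0$ let $f(t)=f_\mu(t,\alpha)$ solve $\mu f''+f'+\alpha f=0$ with $f(0)=0$ and $f'(0)=1/\mu$. Set $F_\mu(t)=f_\mu(t,-A)$, $F_0=S$, and
\[
\Theta^\mu\varphi(t)=\int_0^tF_\mu(t-s)\varphi(s)\,ds,\qquad
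\Gamma^\mu\varphi(t)=\int_0^tF_\mu(t-s)\varphi(s)Q\,dw(s).
\]
Write $b_\mu(t)=b(t,\cdot,u^\mu(t))$ and $g_\mu(t)=g(t,\cdot,u^\mu(t))$. A mild solution of \eqref{wave} is a solution of
\begin{equation}\label{mild}
u^\mu=(F_\mu+\mu F_\mu')u_0+\mu F_\mu v_0+\Theta^\mu b_\mu+\Gamma^\mu g_\mu .
\end{equation}
The case $\mu=0$ defines the mild solution $u$ of \eqref{heat}.

\section{Heat equation}\label{S3}

Throughout, $J=(1-\mu A)^{-1/2}$.

\begin{lemma}\label{Lheat}
For $s,t>0$ and $\mu\ge0$,
\begin{gather}
|S(t)\varphi|_{s,\mu}\le C|\varphi|_{s,\mu},\qquad |S(t)\varphi Q|^2_{s,\mu}\le C\kappa(t)|\varphi|^2_{s,\mu},\label{H1}\\
\|S(t)\varphi Q\|_\HS^2\le C\kappa(t)|\varphi|_H^2,\qquad
\|S(t)\varphi Q\|^2\le C\kappa(t)^{1-\sigma}\kappa(s)^\sigma|\varphi|_{s,t}^2\quad(s\ge t).\label{H2}
\end{gather}
Under Assumption \ref{AQ}, for $\mu>0$,
\begin{equation}\label{H3}
\|J\varphi Q\|_\HS^2\le C\bar\kappa(\mu)|\varphi|_H^2,\qquad
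\|J\varphi Q\|^2\le C\bar\kappa(\mu)^{1-\sigma}\kappa(s)^\sigma|\varphi|_{s,0}^2\quad(s\ge\mu).
\end{equation}
\end{lemma}
\begin{proof}
If $y,y'$ lie in one cube of $\D_t$, then $p_t(x-y)\le Cp_{2t}(x-y')$. Hence $p_t*G\le Cp_{2t}*M_tG$ for $G\ge0$. By the Cauchy--Schwarz inequality, pointwise in $x$,
\begin{equation}\label{pt}
\sum_j\big(S(t)(\varphi Qe_j)\big)^2=\sup_{|h|_H\le1}\big(S(t)(\varphi Qh)\big)^2\le C\kappa(t)\,p_t*\varphi^2 .
\end{equation}
Also $(S(t)\varphi)^2\le p_t*\varphi^2$. Lemma \ref{Lnorm}(iii) gives \eqref{H1}, and integrating \eqref{pt} gives the first half of \eqref{H2}. Next,
\[
|S(t)(\varphi Qh)|_H^2\le C\int\big(M_t|\varphi Qh|\big)^2\le C\int\varphi^2\,M_t(Qh)^2,
\]
and Lemma \ref{Lnorm}(iv) gives the second half. Finally, \eqref{H3} follows from \eqref{H2}, Jensen's inequality and $(1+\mu\alpha)^{-1}\le C\mu^{-1}\int_0^\mu e^{-2\alpha t}dt$.
\end{proof}

\section{Main results}\label{S4}

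The initial data $(u_0,v_0)\in H\times H^{-1}$ are arbitrary and deterministic.

\begin{theorem}\label{Twp}
Under Assumptions \ref{Abg} and \ref{AQ}, for every $\mu\in[0,1]$ and $p\ge2$, equation \eqref{mild} has a unique solution in $L^p(\Omega;C([0,T];H))$.
\end{theorem}

To state the rate, fix $\e\in(0,1/2)$ and put
\[
\iota(\mu)=\sum_k\min(1,\mu\alpha_k)^2\langle u_0,e_k\rangle^2,\qquad
\kappa_\e(t)=\sup_{s\ge t}\,(s/t)^\e\kappa(s),\qquad \rho_\e(\mu)=\int_0^\mu\kappa_\e(t)\,dt .
\]
Then $\iota(\mu)\to0$, and $\iota(\mu)\le\mu^\theta|u_0|^2_{H^\theta}$ for $\theta\in[0,2]$. The function $\kappa_\e$ is nonincreasing, and
\[
\rho(\mu)\le\rho_\e(\mu)\le C\sum_{j\ge0}2^{-j(1-\e)}\rho(2^j\mu).
\]
Under Assumption \ref{AQ} we have $\rho(t)\le C(1+\sqrt t)$, so $\rho_\e(\mu)\to0$ by dominated convergence.

\begin{theorem}[Smoluchowski--Kramers approximation]\label{Tmain}
Under Assumptions \ref{Abg}--\ref{AD}, the limit \eqref{SK} holds for all $p\ge1$ and $T>0$. More precisely, for small $\mu$,
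\begin{equation}\label{rate1}
\Big(\E\sup_{t\le T}|u^\mu(t)-u(t)|_H^p\Big)^{2/p}\le C\big(\iota(\mu)+\rho_\e(\mu)\big).
\end{equation}
Suppose in addition that $g$ is bounded, or that $u_0$ is bounded and $\rho(t)=O(t^\theta)$ for some $\theta>0$. Then
\begin{equation}\label{rate2}
\Big(\E\sup_{t\le T}|u^\mu(t)-u(t)|_H^p\Big)^{2/p}\le C\big(\iota(\mu)+\rho(\mu)+\mu\log(1/\mu)\big).
\end{equation}
\end{theorem}

\begin{theorem}[Necessity]\label{Tnec}
Let $D$ be Lipschitz and let $Q$ be in class {\rm(A)}, {\rm(B)} or {\rm(C)}. The following are equivalent.
\begin{enumerate}
\item[(i)] The test \eqref{test} holds.
\item[(ii)] The explicit condition of the class holds.
\item[(iii)] For all $b,g$ as in Assumption \ref{Abg} and all $u_0,v_0,T,p$, the solutions exist in $L^p(\Omega;C([0,T];H))$ and \eqref{SK} holds.
\item[(iv)] For $b=0$, $u_0=0$ and every bounded measurable $g=g(t,x)$, the solution of \eqref{heat} satisfies $u(1)\in H$ almost surely.
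\end{enumerate}
In classes {\rm(B)} and {\rm(C)} it is enough to take $g\equiv1$ in {\rm(iv)}.
\end{theorem}

We do not claim that \eqref{test} is necessary outside these classes.

\begin{theorem}[Lower bound]\label{Tlow}
Let Assumptions \ref{Abg} and \ref{AQ} hold, with $Q$ in class {\rm(B)} or {\rm(C)}. Suppose that $g$ is continuous in $t$ and that $g(t,\cdot,u(t))Q$ does not vanish almost everywhere on $[0,T]\times\Omega$. Then, for small $\mu$,
\[
\E\sup_{t\le T}|u^\mu(t)-u(t)|_H^2\ge c\big(\rho(\mu)+\mu\log(1/\mu)\big).
\]
\end{theorem}

\begin{remark}
If $\kappa(t)\le Ct^{\theta-1}$ on $(0,1]$ with $0<\theta<1$, then $\rho_\e(\mu)\le C\mu^\theta$ for $\e\le1-\theta$. With Remark \ref{Rlq} and $u_0\in H^\theta$, this gives the rate announced under \eqref{lq}.

In the setting of Theorem \ref{Tlow}, take $D$ Lipschitz, $u_0\in H^1$ and $p\ge2$. Lemma \ref{LBC} computes $\kappa$, and the error $\|(u^\mu-u)^*\|_p$ has the following exact orders.
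\begin{center}
\begin{tabular}{ll}
noise & error\\ \hline
$d=1$, $Q=I$ & $\mu^{1/4}$\\
$\Lambda(dz)=|z|^{-s}dz$, $\ 0<s<\min(2,d)$ & $\mu^{1/2-s/4}$\\
$d\ge2$, $\ \lambda_k^2=k^{2/d-1}\log^{-s}(k+1)$, $\ s>1$ & $(\log(1/\mu))^{(1-s)/2}$\\
$\sum_k\lambda_k^2<\infty$ in class (B), $u_0$ bounded & $\sqrt{\mu\log(1/\mu)}$
\end{tabular}
\end{center}
The third noise does not satisfy \eqref{lq}.
\end{remark}

\section{Estimates on the wave propagator}\label{S5}

Assumption \ref{AQ} is in force in Sections \ref{S5}--\ref{S8}.

Let $\delta=\sqrt{1-4\mu\alpha}$, with $\Im\delta\le0$, and $r_\pm=(1\pm\delta)/2\mu$. With $*$ denoting convolution on $[0,t]$,
\begin{equation}\label{f}
f=\frac{e^{-r_-t}-e^{-r_+t}}\delta=\frac1\mu\,e^{-r_-\cdot}*e^{-r_+\cdot},\qquad f+\mu f'=e^{-r_-t}+\mu r_-f .
\end{equation}
Always $\Re r_+\ge1/2\mu$ and $|f(t)|\le t/\mu$. Call a mode \emph{low} if $\mu\alpha\le1/8$, and \emph{high} otherwise.

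For low modes, $0\le1/\delta-1\le C\mu\alpha$ and $0\le r_--\alpha=\mu r_-^2\le4\mu\alpha^2$. Hence
\begin{equation}\label{low}
|f|\le Ce^{-\alpha t},\quad |f-e^{-\alpha t}|\le C\mu\alpha e^{-\alpha t/2}+Ce^{-t/2\mu},\quad |f+\mu f'-e^{-\alpha t}|\le C\mu\alpha e^{-\alpha t/2}.
\end{equation}
For high modes $\Re r_\pm\ge1/8\mu$, so $|f|\le\min(t/\mu,2/|\delta|)e^{-t/8\mu}$. Hence
\begin{equation}\label{high}
(1+\mu\alpha)^{1/2}|f|+|f+\mu f'|\le Ce^{-t/16\mu}.
\end{equation}
In both cases,
\begin{equation}\label{diff}
|f-e^{-\alpha t}|\le C(1+t/\mu)^{-1}\big((1+\mu\alpha)^{-1/2}+e^{-\alpha t/2}\big).
\end{equation}

Put $h_\mu(t)=(1+t/\mu)^{-3/2}(\kappa(t)+\bar\kappa(\mu))$ and $h_0=0$. This function is nonincreasing. Since $\rho$ is concave, $\int_0^th_\mu\le C\rho(t\wedge\mu)$.

\begin{lemma}\label{Lwave}
For $s,t,\mu>0$,
\begin{equation}\label{W1}
|(F_\mu(t)-S(t))\varphi Q|^2_{s,\mu}+|(F_\mu(t)-S(t))\varphi|^2_{s,\mu}\le Ch_\mu(t)|\varphi|^2_{s,\mu}.
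\end{equation}
The function $I^\mu=(F_\mu+\mu F_\mu'-S)u_0+\mu F_\mu v_0$ satisfies $|I^\mu(t)|^2_{t,\mu}\le C(\iota(\mu)+\mu|v_0|^2_{H^{-1}})$.
\end{lemma}
\begin{proof}
Let $K=\kappa(t)+\bar\kappa(\mu)$. Consider the linear map $\varphi\mapsto\big((F_\mu(t)-S(t))(\varphi Qe_j)\big)_j$ in the norms \eqref{norm} with varying $a$. For $a=1$ these are $L^2$ norms. By \eqref{diff} and Lemma \ref{Lheat}, the squared norm of the map is then at most $CK(1+t/\mu)^{-2}$.

The damped wave equation propagates with speed $\mu^{-1/2}$. On a cube of $\D_\mu$, the function $F_\mu(t)(\varphi Qe_j)$ therefore depends only on the values of $\varphi$ within distance $t/\sqrt\mu$. Apply $\|F_\mu(t)\varphi Q\|^2_\HS\le CK|\varphi|_H^2$ to this restriction of $\varphi$. We get
\[
M_\mu\sum_j\big(F_\mu(t)(\varphi Qe_j)\big)^2\le CK(1+t/\mu)^d\,\varpi*\varphi^2,
\]
where $\varpi$ is uniform on the ball of radius $t/\sqrt\mu+\sqrt{d\mu}$. By \eqref{pt} and Lemma \ref{Lnorm}(iii), the squared norm of the map for $a=\infty$ is at most $CK(1+t/\mu)^d$.

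The Riesz--Thorin theorem for mixed norms \cite{BP} gives, for our $a$, the exponent $-2(1-\sigma)+d\sigma=-3/2$. The same proof without $Q$ bounds the second term of \eqref{W1} with $1$ in place of $K$, and $K\ge\kappa(1)>0$.

For the low modes of $I^\mu$ use \eqref{low}, $\mu^2\le\mu/\alpha$ and Lemma \ref{Lnorm}(ii). For the high modes use \eqref{high} and $|\cdot|^2_{t,\mu}\le C(1+t/\mu)^\gamma|\cdot|_H^2$.
\end{proof}

We now turn to dispersion. We use the following case of the main theorem of \cite{H}, which gives a decay exponent greater than $\alpha-1$ for measures of dimension $\alpha=d-1$.

\begin{theorem}[Harris]\label{Harris}
Let $d\ge4$. There are $c_0\in(0,1/2)$ and $C$ with the following property. If $\nu$ is a positive measure on the unit ball of $\R^{1+d}$ and $\nu(B(z,r))\le r^{d-1}$ for all $z$ and $r$, then for $L\ge1$
\[
\int_{1\le|\xi|\le2}|\hat\nu(L|\xi|,L\xi)|^2\,d\xi\le C\,\nu(\R^{1+d})\,L^{-(d-2)-2c_0}.
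\]
\end{theorem}

The passage to a weighted estimate by level sets is standard; compare \cite{H2}.

\begin{lemma}\label{Lfrac}
For every $d\ge1$ there is $c_0>0$ with the following property. Let $L\ge1$, and let $V\ge0$ satisfy $\int_{B(x,r)}V(t,y)\,dy\le r^{d-2}$ for all $t,x$ and $0<r\le L$. If $\hat\psi$ is supported in $\{1\le|\xi|\le2\}$, then
\[
\int_0^L\!\!\int_{\R^d}\big|e^{\pm\ii t\sqrt{-\Delta}}\psi\big|^2V\,dx\,dt\le CL^{1-c_0}|\psi|_{L^2}^2 .
\]
\end{lemma}
\begin{proof}
By conjugation we may take the sign $+$. Let $d\ge4$, $|\psi|_{L^2}=1$ and $v=e^{\ii t\sqrt{-\Delta}}\psi$, so that $|v|\le C$. Fix a cube $B$ of side $L$. Let $\nu$ be the restriction of $V\,dx\,dt$ to the part of $[0,L]\times B$ where a given one of $\pm\Re v,\pm\Im v$ exceeds $l$, and let $|\nu|$ be its mass. Cauchy--Schwarz in $\xi$ and the rescaled Theorem \ref{Harris} give
\[
l|\nu|\le\Big|\int v\,d\nu\Big|\le C\big(|\nu|L^{1-2c_0}\big)^{1/2}.
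\]
Thus $|\nu|\le C\min(l^{-2}L^{1-2c_0},L^{d-1})$. Integrating against $l\,dl$ over $0<l\le C$ proves the estimate on $[0,L]\times B$. By rescaling it holds for any fixed annulus of frequencies.

Compose $e^{\ii t\sqrt{-\Delta}}$ with a smooth annular cutoff equal to $1$ on the support of $\hat\psi$. For $t\le L$ and $|x|\ge2L$ its kernel is $O(|x|^{-m})$ for every $m$. So on $[0,L]\times B$ we may replace $\psi$ by the cutoff applied to $\psi1_{5B}$, up to rapidly decaying tails. Summing over a tiling by cubes $B$ proves the lemma for $d\ge4$.

For $d<4$, regard $V$ as constant in extra variables $x'\in\R^{4-d}$. Apply the four dimensional estimate to $\psi(x)R^{-(4-d)/2}\chi(x'/R)$, where $\hat\chi\in C_c^\infty$. Then let $R\to\infty$ and use Fatou's lemma.
\end{proof}

Let $U(t)=\exp(\ii t\sqrt{-A/\mu})$ act on the complexification of $H$. For $s\in[\mu,T]$ define
\[
\N_s(y)=\sqrt\mu\,\sup\big\{|Q^\star(\varphi\,J\Re y)|_H:\ |\varphi|_{s,\mu}\le1\big\}.
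\]
This is a real seminorm, and $\N_s(y)\le C|y|_H$ by \eqref{H3}. Averaging in time gains a power of $\mu/s$.

\begin{lemma}\label{Ldisp}
If $D$ is Lipschitz, there is $\eta>0$ such that for $\mu\le s\le T$
\[
\frac1\mu\int_0^\mu\N_s(U(t)y)^2\,dt\le C(\mu/s)^{2\eta}|y|_H^2 .
\]
\end{lemma}
\begin{proof}
Let $|y|_H=1$ and $\psi(t)=J\Re U(t)y$. Then $\mu\psi''=A\psi$, and $|\psi|_H$, $\sqrt\mu|\nabla\psi|_H$ and $\mu|\psi'|_H$ are at most $1$. Let $\tilde\psi$ solve $\mu\tilde\psi''=\Delta\tilde\psi$ on $\R^d$ with the same initial data, extended by zero. For $t\le\mu$ we have $|\tilde\psi(t)|_{L^2}\le2$. By finite speed of propagation, $\psi=\tilde\psi$ on
\[D'=\{x\in D:\operatorname{dist}(x,\partial D)>\sqrt\mu\}.\]
Let $R=(s/\mu)^{\sigma/2d}$. Let $\psi_0$ be the part of $\tilde\psi$ with frequencies $\sqrt\mu|\xi|<R$. For $L=R,2R,4R,\dots$, let $\psi_L$ be the part with $L\le\sqrt\mu|\xi|<2L$. Then
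\[
\psi=1_{D\setminus D'}\psi+1_{D'}\psi_0+\sum_L1_{D'}\psi_L .
\]
We treat the three terms in turn, with $|\varphi|_{s,\mu}\le1$ and $|h|_H\le1$.

\emph{Boundary layer.} Since $D$ is Lipschitz, the cubes of $\D_\mu$ that meet $D\setminus D'$ fill a fraction at most $C\sqrt{\mu/s}$ of any cube of $\D_s$. By \eqref{H3} and Lemma \ref{Lnorm}(iv),
\[
\mu|Q^\star(\varphi1_{D\setminus D'}\psi)|_H^2\le C|\varphi1_{D\setminus D'}|_H^2\le C(\mu/s)^{\sigma/2}.
\]

\emph{Frequencies below $R$.} The local Bernstein inequality gives $\sum_{B\in\D_\mu}|B|\sup_B\psi_0^2\le CR^d$. Apply Cauchy--Schwarz on each cube and then over the cubes. With Lemma \ref{Lnorm}(iv) and $t\kappa(t)\le\rho(t)$ we get
\[
\mu\Big(\int|\varphi\,\psi_0\,Qh|\Big)^2\le CR^d\mu\int\varphi^2M_\mu(Qh)^2\le CR^d\mu\,\kappa(\mu)^{1-\sigma}\kappa(s)^\sigma\le C(\mu/s)^{\sigma/2}.
\]

\emph{Frequencies above $R$.} We have $|Q^\star(\varphi1_{D'}\psi_L)|_H\le\sup_h|\psi_LQh|_H$. Choose a measurable $h(t)$ that attains this supremum up to a factor $2$. Measure time in units of $\mu/L$ and space in units of $\ell=\sqrt\mu/L$. In these units $\psi_L$ is a sum of two half waves as in Lemma \ref{Lfrac}. Their data have squared $L^2$ norm at most $CL^{-2}$ in the original units.

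For $r\le L$, the average of $V=\ell^2(Qh(t))^2$ over a ball of radius $r\ell$ is at most $C\ell^2\kappa(r^2\ell^2)\le Cr^{-2}$. So Lemma \ref{Lfrac} applies, and
\[
\frac1\mu\int_0^\mu\mu\,|\psi_L(t)Qh(t)|_H^2\,dt\le\frac\mu{\ell^2}\cdot\frac1L\cdot CL^{1-c_0}L^{-2}=CL^{-c_0}.
\]
Summing the square roots over $L$, the third term contributes at most $CR^{-c_0}$.
\end{proof}

\section{Regularity of the stochastic convolution}\label{S6}

We begin with estimates at fixed times.

\begin{lemma}\label{Lfix}
Let $p\ge2$, $\mu\in[0,1]$ and $\beta\ge0$, and write $[\varphi]=[e^{-\beta\,\cdot}\varphi]_{\mu,p}$. Then
\[
[\Gamma^\mu\varphi]+[\Theta^\mu\varphi]\le c(\beta)[\varphi],\qquad
[(\Gamma^\mu-\Gamma^0)\varphi]+[(\Theta^\mu-\Theta^0)\varphi]\le C\rho(\mu)^{1/2}[\varphi],
\]
where $c(\beta)$ does not depend on $\mu$ and tends to $0$ as $\beta\to\infty$. The same holds for $[\varphi]=\sup_te^{-\beta t}\|\varphi(t)\|_p$.
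\end{lemma}
\begin{proof}
Take $h=\kappa+h_\mu$ for the first estimate and $h=h_\mu$ for the second. Use \eqref{BDG} for the stochastic integrals and Cauchy--Schwarz for the Lebesgue integrals. By \eqref{H1}, \eqref{W1} and Lemma \ref{Lnorm}(i), the squared weighted norm at time $t$ is at most
\[
C[\varphi]^2\int_0^te^{-2\beta(t-s)}h(t-s)(t/s)^\gamma\,ds\le\frac{C[\varphi]^2}{1-\gamma}\int_0^te^{-2\beta r}h(r)\,dr .
\]
The last step is Chebyshev's integral inequality for oppositely monotone functions. Now use $\int_0^t(\kappa+h_\mu)\le C\rho(t)$ and $\int_0^\infty h_\mu\le C\rho(\mu)$. The proof in $H$ is the same, without the factor $(t/s)^\gamma$.
\end{proof}

Let $P_0$ be the spectral projection onto $\{\alpha\le1\}$, and $P_n$ the one onto $\{2^{n-1}<\alpha\le2^n\}$. Define
\[
y_n=P_n\Gamma^0\varphi,\qquad Y(t)=\int_0^te^{-(t-s)/\mu}U(t-s)J\varphi(s)Q\,dw(s).
\]
These processes control the wave convolution path by path.

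\begin{lemma}\label{Lpath}
For $\mu>0$, almost surely,
\begin{align*}
\big((\Gamma^\mu\varphi)^*\big)^2&\le C\sum_{2^n\mu\le1}(y_n^*)^2+C(Y^*)^2,\\
\big((\Gamma^\mu\varphi-\Gamma^0\varphi)^*\big)^2&\le C\sum_{n\ge0}\min(1,2^n\mu)^2(y_n^*)^2+C(Y^*)^2 .
\end{align*}
\end{lemma}
\begin{proof}
For the mode $\alpha=\alpha_k$ put $z_r(t)=\int_0^te^{-r(t-s)}\langle Q^\star(\varphi e_k),dw\rangle$. Then
\begin{equation}\label{res}
z_r=z_{r'}+(r'-r)\,e^{-r\cdot}*z_{r'} .
\end{equation}
Take $r=r_+$ and $r'=1/\mu-\ii\sqrt{\alpha/\mu}$. Since $|r-r'|\le C/\mu$ and $\Re r\ge1/2\mu$, the process $Z$ with coordinates $(1+\mu\alpha)^{-1/2}z_{r_+}$ satisfies $Z^*\le CY^*$.

By \eqref{f}, the coordinate of $\Gamma^\mu\varphi$ is
\[(z_{r_-}-z_{r_+})/\delta=\mu^{-1}e^{-r_-\cdot}*z_{r_+}.\]
If $\mu\alpha>1$, use the first form and $z_{r_-}=\overline{z_{r_+}}$. If $1/8<\mu\alpha\le1$, use the second. This bounds the high modes of $\Gamma^\mu\varphi$ by $CZ^*$. The high modes of $\Gamma^0\varphi$ lie in blocks with $2^n\mu>1/8$.

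For a low mode, \eqref{res} shows that the coordinate of $\Gamma^\mu\varphi-\Gamma^0\varphi$ is
\[
-\delta^{-1}z_{r_+}+(\delta^{-1}-1)z_\alpha+\delta^{-1}(\alpha-r_-)\,e^{-r_-\cdot}*z_\alpha .
\]
The first terms have total norm at most $CZ^*$. On the $n$th block, $\delta^{-1}-1\le C2^n\mu$ and the last kernel is at most $C\mu4^ne^{-c2^nt}$. So the other two terms have norm at most $C2^n\mu\,y_n^*$ there. The blocks are orthogonal, and the low modes lie in blocks with $2^n\mu\le1$. Both estimates follow.
\end{proof}

From now on $X$ denotes either $y_n$ or $Y$, with the parameters
\[
(\tau,K,\Psi)=(2^{-n},\kappa(2^{-n}),P_n\varphi Q)\ \text{ for }y_n,\qquad(\tau,K,\Psi)=(\mu,\bar\kappa(\mu),J\varphi Q)\ \text{ for }Y.
\]

\begin{lemma}\label{Lmax}
For all sufficiently large $p$ the following hold.
\begin{enumerate}
\item[(a)] $\|y_n^*\|_p^2\le C2^{-n}\kappa_\e(2^{-n})\big(\|\varphi^*\|_p^2+[\varphi]_{\mu,p}^2\big)$ if $0\le\mu\le2^{-n}$.
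\item[(b)] $\|Y^*\|_p^2\le C\rho_\e(\mu)\big(\|\varphi^*\|_p^2+[\varphi]_{0,p}^2\big)$.
\item[(c)] $\|Y^*\|_p^2\le C\rho(\mu)\|\varphi^*\|_p^2+C[\varphi]_{\mu,p}^2$ under Assumption \ref{AD}.
\item[(d)] $\|X^*\|_p^2\le C\tau\big(K+\log(2/\tau)\big)$ if $|\varphi(t,x)|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $X(t)=\int_0^t\mathcal T(t-s)\Psi\,dw$, where $\mathcal T$ is a diagonal semigroup and $\|\mathcal T(t)\|\le e^{-ct/\tau}$. Since $|P_nf|_H\le e|S(2^{-n})f|_H$, Lemma \ref{Lheat} gives $\|\Psi\|_\HS^2\le CK|\varphi|_H^2$ in both cases.

Extend $\varphi$ by zero after time $T$. For $0\le i\le T/\tau$ and $t\in I_i=[i\tau,(i+1)\tau]$, put
\[X_i(t)=\int_{i\tau}^t\mathcal T(t-s)\Psi\,dw,\qquad X_i^*=\sup_{I_i}|X_i|_H .\]
Summing a geometric series gives $X^*\le C\max_iX_i^*$. It\^o's formula, applied to each coordinate and summed, gives
\begin{equation}\label{ito}
|X_i(t)|_H^2\le C\tau K(\varphi^*)^2+2N_i(t),\qquad \langle N_i\rangle=\int_{I_i}|\Psi^\star\Re X_i|_H^2\,ds,
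\end{equation}
where $N_i$ is a real martingale on $I_i$ with total quadratic variation $\langle N_i\rangle$. By the BDG inequality,
\begin{equation}\label{win}
\|X^*\|_p^2\le C\tau K\|\varphi^*\|_p^2+C\Big(\sum_i\|\langle N_i\rangle\|_{p/4}^{p/4}\Big)^{2/p},\qquad
\|X_i(s)\|_p^2\le C\tau K[\varphi]^2 .
\end{equation}
Here $[\varphi]$ means $[\varphi]_{\mu,p}$ in (a) and (c), and $[\varphi]_{0,p}$ in (b).

\emph{(a) and (b).} Put $K_\e=\kappa_\e(\tau)$ in (a) and $K_\e=\rho_\e(\mu)/\mu$ in (b). Then $K\le K_\e$, and $\kappa(s)\le i^{-\e}K_\e$ on $I_i$ for $i\ge1$. Use the operator norm bounds in \eqref{H2} and \eqref{H3} for $i\ge1$, and the Hilbert--Schmidt bound for $i=0$. H\"older's inequality gives
\[
\|\langle N_i\rangle\|_{p/4}\le C(\tau K_\e)^2(1+i)^{-\e\sigma}[\varphi]^4 .
\]
The claims follow from \eqref{win} when $p>4/(\e\sigma)$.

\emph{(c).} We always have $\|\langle N_i\rangle\|_{p/4}\le C\rho(\mu)^2[\varphi]^4$, and there are at most $C/\mu$ windows. If $\rho(t)=O(t^\theta)$, this proves (c) for $p\ge2/\theta$.

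Now let $D$ be Lipschitz and $i\ge1$. Put
\[W_i=\frac1\mu\int_{I_i}\N_{i\mu}(X_i(s))^2\,ds .\]
Divide $I_i$ into $m=\lceil i^\eta\rceil$ equal intervals, with left endpoints $s_l$. On the $l$th one, write $X_i(s)=\mathcal T(s-s_l)X_i(s_l)+X'(s)$. The remainder is a stochastic integral over a time at most $\mu/m$, so $\|X'(s)\|_p^2\le Cm^{-1}[\varphi]^2$. Apply Lemma \ref{Ldisp} pathwise to each of the $m$ free evolutions, and the bound $\N_{i\mu}\le C|\cdot|_H$ to the remainder. This gives
\[
\|W_i\|_{p/2}\le C(m\,i^{-2\eta}+m^{-1})[\varphi]^2\le Ci^{-\eta}[\varphi]^2 .
\]
Since $|\cdot|_{i\mu,\mu}\le|\cdot|_{s,\mu}$ on $I_i$, the definition of $\N_{i\mu}$ gives
\[
\langle N_i\rangle\le\frac1\mu\int_{I_i}|\varphi(s)|^2_{s,\mu}\,\N_{i\mu}(X_i(s))^2ds
\le CW_i^{1/2}\Big(\frac1\mu\int_{I_i}|\varphi(s)|^4_{s,\mu}|X_i(s)|_H^2\,ds\Big)^{1/2}.
\]
Estimate the two factors in $L^p(\Omega)$ and $L^{p/3}(\Omega)$, with $p\ge6$. We get $\|\langle N_i\rangle\|_{p/4}\le Ci^{-\eta/2}[\varphi]^4$. Now (c) follows from \eqref{win} when $p>8/\eta$.

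\emph{(d).} Here $\|\Psi\|\le\|Q\|$, so $\langle N_i\rangle\le C\tau(X_i^*)^2$. The BDG constant in $L^q$ for continuous martingales is $O(\sqrt q)$. So \eqref{ito} gives, for $q\ge4$,
\[\|X_i^*\|_q^2\le C\tau K+C\sqrt{q\tau}\,\|X_i^*\|_q ,\]
and hence, after localization, $\|X_i^*\|_q^2\le C\tau(K+q)$. As in \cite{NV}, use $\|X^*\|_q\le C(1+T/\tau)^{1/q}\max_i\|X_i^*\|_q$ with $q=p+\log(2/\tau)$.
\end{proof}

\begin{theorem}\label{Tconv}
Let $p$ be sufficiently large.
\begin{enumerate}
\item[(i)] For every $\zeta>0$ there is $C_\zeta$ such that
\[\|(\Gamma^\mu\varphi)^*\|_p\le\zeta\|\varphi^*\|_p+C_\zeta[\varphi]_{\mu,p}\]
for $\mu=0$ and, under Assumption \ref{AD}, for all sufficiently small $\mu>0$. For $\mu=0$, the paths are continuous in $H$ whenever the right side is finite.
\item[(ii)] $\|(\Gamma^\mu\varphi-\Gamma^0\varphi)^*\|_p^2\le C\rho_\e(\mu)\big(\|\varphi^*\|_p^2+[\varphi]_{0,p}^2\big)$.
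\item[(iii)] If $G=\sup_t|\varphi(t)|_{L^\infty}$ has all moments, then $\|(\Gamma^\mu\varphi-\Gamma^0\varphi)^*\|_p^2\le C_\varphi\big(\rho(\mu)+\mu\log(2/\mu)\big)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Use Lemma \ref{Lpath} if $\mu>0$, and the orthogonality of the $y_n$ if $\mu=0$. By Lemma \ref{Lmax}(a) and (c), the process $Y$ and the blocks with $n>n_0$ contribute at most
\[C\big(\rho_\e(2^{-n_0})+\rho(\mu)\big)\|\varphi^*\|_p^2+C[\varphi]^2_{\mu,p}\]
to the squared norm. Take $n_0$ large and $\mu$ small. Only finitely many modes remain. For each of them $z_\alpha^*\le2z_0^*$ by \eqref{res}, and $\|z_0^*\|_p\le C|e_k|_{L^\infty}[\varphi]_{\mu,p}$ by BDG. Continuity follows from $\sum_n(y_n^*)^2<\infty$.

(ii) and (iii). For nonincreasing $h\ge0$,
\[\sum_n\min(1,2^n\mu)^22^{-n}h(2^{-n})\le C\int_0^\mu h .\]
With $h=\kappa_\e$, Lemmas \ref{Lpath} and \ref{Lmax}(a),(b) give (ii). With $h(t)=\kappa(t)+\log(2/t)$, Lemma \ref{Lmax}(d) gives (iii) when $G\le1$. In general, on $\{G\le2^l\}$ the convolutions of $\varphi$ agree with those of $\varphi$ truncated at $\pm2^l$. By H\"older's inequality the bound on the $L^p$ norm is multiplied by at most $C\big(1+\sum_{l\ge1}2^l\,\mathbb P(G>2^{l-1})^{1/2p}\big)<\infty$.
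\end{proof}

\section{Well-posedness -- Proof of Theorem \ref{Twp}}\label{S7}

Let $\mu>0$. By \eqref{H3}, the map $u\mapsto g(t,\cdot,u)Q$ is Lipschitz from $H$ to the Hilbert--Schmidt operators from $H$ to $H^{-1}$. So the standard existence theorem \cite[Chapter 7]{DZ} applies to \eqref{wave} in the phase space $H\times H^{-1}$. By Lemma \ref{Lnorm}(i), $[u^\mu]_{\mu,p}<\infty$.

Let $\mu=0$ and let $p$ be large. The norms \eqref{norm} are monotone in $|f|$, and $|1_D|_{t,0}\le C$ for $t\le T$. Hence composition with $b$ or $g$ is Lipschitz and of linear growth in all of them. By Lemma \ref{Lnorm}(ii), $[S(\cdot)u_0]_{0,p}\le C|u_0|_H$. Let $\Delta_n$ be the differences of successive Picard iterates. Lemma \ref{Lfix} with large $\beta$ gives $[\Delta_n]_{0,p}\le C2^{-n}$. Since $\|F_\mu(t)\|\le C$, we also have
\begin{equation}\label{drift}
\|(\Theta^\mu\varphi)^*\|_p\le C[\varphi]_{\mu,p}\qquad(0\le\mu\le1).
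\end{equation}
Together with Theorem \ref{Tconv}(i), this gives $\|\Delta_{n+1}^*\|_p\le\frac12\|\Delta_n^*\|_p+C2^{-n}$. So the iterates converge in $L^p(\Omega;C([0,T];H))$ to a solution $u$, and $[u]_{0,p}<\infty$. Uniqueness follows from the last sentence of Lemma \ref{Lfix}. \qed

\section{Convergence -- Proof of Theorem \ref{Tmain}}\label{S8}

It is enough to treat large $p$. By \eqref{mild},
\begin{equation}\label{dec}
u^\mu-u=I^\mu+(\Theta^\mu-\Theta^0)b_0+(\Gamma^\mu-\Gamma^0)g_0+\Theta^\mu(b_\mu-b_0)+\Gamma^\mu(g_\mu-g_0).
\end{equation}
We first estimate at fixed times. By Lemma \ref{Lfix} with $\beta$ large, the last two terms can be absorbed in the left side. Lemmas \ref{Lwave} and \ref{Lfix} bound the first three. Since $\mu\le C\rho(\mu)$,
\begin{equation}\label{fixed}
[u^\mu-u]_{\mu,p}^2\le C\big(\iota(\mu)+\rho(\mu)\big).
\end{equation}
This step does not use Assumption \ref{AD}.

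Now take the supremum in time in \eqref{dec}. Lemma \ref{Lwave} bounds the first term. By \eqref{diff},
\begin{equation}\label{drift2}
\big((\Theta^\mu-\Theta^0)b_0\big)^*\le C\mu\log(2/\mu)\,b_0^* .
\end{equation}
By \eqref{drift} and Theorem \ref{Tconv}(i) with small $\zeta$, the last two terms contribute at most $\frac12\|(u^\mu-u)^*\|_p+C[u^\mu-u]_{\mu,p}$ when $\mu$ is small. With \eqref{fixed}, we obtain
\[
\|(u^\mu-u)^*\|_p^2\le C\big(\iota(\mu)+\rho(\mu)\big)+C\|(\Gamma^\mu g_0-\Gamma^0g_0)^*\|_p^2 .
\]
Theorem \ref{Tconv}(ii) gives \eqref{rate1}.

Theorem \ref{Tconv}(iii) gives \eqref{rate2} once we know that $\sup_t|g_0(t)|_{L^\infty}$ has all moments. This is clear if $g$ is bounded. Suppose instead that $u_0$ is bounded and $\rho(t)=O(t^\theta)$, so that $\kappa(t)\le Ct^{\theta-1}$. Apply the scalar BDG inequality and \eqref{pt} to the Picard iterates at a fixed $x$. With an exponential weight in time, this shows that $\|u(t,x)\|_q$ is essentially bounded in $(t,x)$ for every $q$. By \eqref{pt} again, the same is true of
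\[\int_0^t(t-s)^{-\theta/4}S(t-s)g_0(s)Q\,dw(s).\]
Use the factorization formula \cite[Section 5.3]{DZ} and $\|S(t)\|_{L^q\to L^\infty}\le Ct^{-d/2q}$, with $q>(2d+4)/\theta$. It follows that $\sup_t|\Gamma^0g_0(t)|_{L^\infty}\in L^q(\Omega)$. The same smoothing bound handles $\Theta^0b_0$. \qed

\section{Optimality -- Proofs of Theorems \ref{Tnec} and \ref{Tlow}}\label{S9}

\begin{lemma}\label{LBC}
Put $\ell(t)=\sum_{\alpha_k\le1/4t}\lambda_k^2$ in class {\rm(B)}, and $\ell(t)=t^{-d/2}\Lambda(|z|\le\sqrt{dt})$ in class {\rm(C)}. Then
\[\kappa(t)\asymp\ell(t)\asymp\|S(t)Q\|_\HS^2\qquad\text{for small }t.\]
If Assumption \ref{AQ} holds, there is $c>0$ such that for every $\varphi\in C_c^\infty(D)$
\begin{equation}\label{loc}
\|S(t)\varphi Q\|_\HS^2\ge c\,\kappa(t)|\varphi|_H^2-C_\varphi,\qquad0<t\le1 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{H2}, the first claim reduces to $\kappa\le C\ell\le C\|S(t)Q\|^2_\HS$. In \eqref{loc} we may assume that $t$ is small, depending on $\varphi$.

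\emph{Class (B).} The sum $\ell(t)$ has $n\asymp t^{-d/2}$ terms, and clearly $\ell(t)\le e^{1/2}\|S(t)Q\|_\HS^2$. For every $m$,
\[\sum_{k\le m}e_k(x)^2\le e\,p^D_{1/\alpha_m}(x,x)\le Cm .\]
Summation by parts gives $\sum_{k\le n}\lambda_k^2e_k(x)^2\le C\ell(t)$. Hence $\|1_BQ\|^2\le C|B|\ell(t)+2\lambda_n^2\le C|B|\ell(t)$ for $B\in\D_t$.

Next, $|S(t)f|_H^2\ge|f|_H^2-2t|\nabla f|_H^2$ and $|\nabla(\varphi e_k)|_H^2=\alpha_k|\varphi e_k|_H^2+|e_k\nabla\varphi|_H^2$. Therefore
\[
\|S(t)\varphi Q\|_\HS^2\ge\frac12\sum_{k\le n}\lambda_k^2|\varphi e_k|_H^2-C_\varphi\,t\,\ell(t),
\]
and $t\ell(t)\le C\rho(1)$. The local Weyl law says that $m^{-1}\sum_{k\le m}|\varphi e_k|_H^2\to|\varphi|_H^2/|D|$. It follows from $(4\pi t)^{d/2}p_t^D(x,x)\to1$ by Karamata's theorem. Another summation by parts gives \eqref{loc}.

\emph{Class (C).} If $f$ is supported in $B\in\D_t$, then $|Q^\star f|_H^2\le\Lambda(|z|\le\sqrt{dt})|f|_H^2$. So $\kappa\le C\ell$. Moreover,
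\[
\|S(t)\varphi Q\|_\HS^2=\iint p^D_{2t}(x,x+z)\varphi(x)\varphi(x+z)\,dx\,\Lambda(dz).
\]
For $x$ in a compact subset of $D$, $|z|\le\sqrt{dt}$ and small $t$, we have $p^D_{2t}(x,x+z)\ge c(d)t^{-d/2}$. Taking $\varphi=1_D$ gives $\ell\le C\|S(t)Q\|^2_\HS$.

For $\varphi\in C_c^\infty(D)$ use $\varphi(x)\varphi(x+z)\ge\frac12\varphi(x)^2-C_\varphi|z|^2$. The first term gives the main term of \eqref{loc}. The second gives a bounded error by Dalang's condition, since $|z|^2p_{2t}(z)\le C\int_{4t}^{8t}p_s(z)\,ds$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tnec}]
Theorems \ref{Twp} and \ref{Tmain} give (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is immediate. In (iv) the coordinates of $u(1)$ are centered and jointly Gaussian. So $u(1)\in H$ almost surely if and only if
\begin{equation}\label{gauss}
\int_0^1\|S(t)g(1-t,\cdot)Q\|_\HS^2\,dt<\infty .
\end{equation}
In classes (B) and (C), Lemma \ref{LBC} shows that (i), (ii) and \eqref{gauss} with $g\equiv1$ are equivalent.

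Consider class (A). We have $|Q^\star f|_H^2\le C\sum\lambda_j^2|\hat f(\xi_j')|^2$, where the sum runs over $j$ and over all coordinate reflections $\xi_j'$ of $\xi_j$. If $f$ is supported in a cube of $\D_t$, then $|\hat f|^2\le C\omega*|\hat f|^2$ with $\omega(\xi)=t^{d/2}(1+\sqrt t|\xi|)^{-d-1}$. Plancherel's theorem gives $\kappa(t)\le C\Sigma(t^{-1/2})$.

Conversely, let $r\ge1$. Choose $\xi$ attaining $\Sigma(r)$ up to a factor $2$, and put $\phi=e^{-\ii\xi\cdot x}$. Fix a nonzero $\chi\in C_c^\infty(D)$ that is a product of nonnegative functions of one variable. For $|\xi_j-\xi|\le r$ put $\psi_j=\chi e^{\ii(\xi_j-\xi)\cdot x}$, and let $e_j$ be the product of sines with frequency $\xi_j$. Then
\[
|\langle\phi e_j,\psi_j\rangle|=\Big|\int\chi\,e_j\,e^{-\ii\xi_j\cdot x}dx\Big|\ge c,\qquad|\psi_j-S(t)\psi_j|_H\le\sqrt t\,|\nabla\psi_j|_H\le Cr\sqrt t .
\]
For the first bound, factor the integral and take the imaginary part of each factor. It follows that $|S(c_1r^{-2})(\phi e_j)|_H\ge c$ for a small $c_1>0$. So one of $\Re\phi$ and $\Im\phi$, call it $\phi_r$, satisfies
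\[
\|S(t)\phi_rQ\|_\HS^2\ge c\,\Sigma(r)\qquad\text{for }t\le c_1r^{-2}.
\]
By \eqref{H2}, $\kappa(t)\asymp\Sigma(t^{-1/2})$ for $t\le1$, which gives (i)$\Leftrightarrow$(ii). Finally, let $g(1-t,\cdot)=\phi_{2^n}$ for $c_14^{-n-1}<t\le c_14^{-n}$, $n\ge0$, and let $g=0$ at all other times. For this $g$, \eqref{gauss} implies (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlow}]
Write $\mathcal E=\|(u^\mu-u)^*\|_2$.

\emph{Step 1: $\mathcal E^2\ge c\mu\log(1/\mu)$.} Choose $k$ such that $m(t)=\int_0^t\langle Q^\star(g_0e_k),dw\rangle$ is not almost surely zero on $[0,T]$. Let $\omega_\mu=\sup_{|t-s|\le\mu}|m(t)-m(s)|$. The coordinate $x^\mu=\langle u^\mu,e_k\rangle$ is $C^1$ in time. Integrate the $k$th coordinates of \eqref{wave} and \eqref{heat} in time and subtract them. Doob's inequality gives $\|\mu(\dot x^\mu)^*\|_2\le C(\mathcal E+\mu)$. By the $k$th coordinate of \eqref{heat},
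\[
\omega_\mu\le2(u^\mu-u)^*+\mu(\dot x^\mu)^*+C\mu(1+u^*).
\]
Hence $\|\omega_\mu\|_2\le C(\mathcal E+\mu)$.

The density $|Q^\star(g_0(t)e_k)|_H^2$ of $\langle m\rangle$ is continuous in $t$. With positive probability it is therefore bounded away from zero on some interval. Represent $m$ as a time-changed Brownian motion. L\'evy's modulus of continuity holds on all rational intervals at once, so on that event
\[\liminf_{\mu\to0}\frac{\omega_\mu}{\sqrt{\mu\log(1/\mu)}}>0 .\]
Fatou's lemma completes Step 1.

\emph{Step 2.} It remains to prove $\liminf\mathcal E^2/\rho(\mu)>0$ along any sequence $\mu\to0$ on which $\rho(\mu)\ge\mu\log(1/\mu)$. Let $Z=(\Gamma^\mu-\Gamma^0)g_0$, which has mean zero. Subtracting expectations in \eqref{dec} removes the deterministic term $I^\mu$. Lemma \ref{Lfix} and \eqref{drift2} then give
\begin{equation}\label{Zup}
\sup_{t\le T}\|Z(t)\|_2\le C\mathcal E+C\mu\log(2/\mu).
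\end{equation}
Since $|f(t)|\le t/\mu$, we have $e^{-\alpha t}-f(t)\ge1/2$ for $4t\le(\alpha+1/\mu)^{-1}$. Therefore $\int_0^\mu(f-e^{-\alpha t})^2dt\ge c\int_0^\mu e^{-2\alpha t}dt$. By It\^o's isometry,
\[
\frac1{\rho(\mu)}\int_0^T\|Z(t)\|_2^2\,dt\ge c\,\E\int_0^{T-\mu}\mathcal Q_\mu(g_0(s))\,ds,\qquad
\mathcal Q_\mu(\varphi)=\frac1{\rho(\mu)}\int_0^\mu\|S(t)\varphi Q\|_\HS^2\,dt .
\]
Along the sequence $\mu/\rho(\mu)\to0$, so \eqref{loc} gives $\liminf\mathcal Q_\mu(\varphi)\ge c|\varphi|_H^2$ for $\varphi\in C_c^\infty(D)$. The quadratic forms $\mathcal Q_\mu$ are uniformly bounded on $H$ by \eqref{H2}, so this holds for every $\varphi\in H$. Since $\E\int_0^T|g_0|_H^2\,ds>0$, Fatou's lemma and \eqref{Zup} complete the proof.
\end{proof}

\end{document}
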